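\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newtheorem{definition}{Definition}[section]

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cC{\mathcal C}
\def\hC{\widehat{\mathcal C}}
\def\cO{\mathcal O}
\def\dist{\operatorname{dist}}

\title{Smooth Elliptic Curves as Trapped and Global Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonifant, Dabija and Milnor asked whether a smooth real elliptic curve can be a trapped attractor for a rational map of the projective plane, and whether an invariant elliptic curve can attract almost every point. We answer both questions affirmatively in the real projective plane. Every smooth real cubic with connected real locus is invariant under endomorphisms for which this locus is a trapped attractor and attracts everything outside a Cantor set of zero area. In the complex projective plane, where trapping is impossible, we show that the basin of any smooth cubic can have volume arbitrarily close to full, with the degree of the map held fixed. Whether the complex basin can have exactly full volume is left open.
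\end{abstract}

\section{Introduction}

A curve which is invariant under an endomorphism of $\PP^2$ of degree at least two has genus zero or one. Attracting lines are easy to write down, but it is much less clear how strongly an elliptic curve can attract. Bonifant, Dabija and Milnor \cite{BDM} studied this problem over both the real and the complex numbers. They proved that a complex elliptic curve is never a trapped attractor, while a \emph{singular} real one can be. They also described maps for which every orbit they computed converges to the Fermat cubic, but had no example where this could be proved for almost every orbit. Here we construct smooth real examples which are trapped and attract almost every real point, and complex examples which attract all but an arbitrarily small proportion of the complex points.

The rest of this section sets up the notation and states the questions and our results. Section 2 contains the proofs and ends with some comments on what remains to be done.

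\subsection{Invariant Cubics}

Let $\Phi$ be a cubic form defining a smooth curve $\cC\subset\PP^2=\PP^2(\C)$, and let $\hC=\{\Phi=0\}\setminus\{0\}\subset\C^3$. Taking a flex as origin identifies $\cC$ with a flat torus. Area on $\cC$ and Fubini--Study volume on $\PP^2$ are normalized to have total mass $1$.

Let $m\ge2$ be an integer. Throughout, $d=m^2$, and $[m]$ is multiplication by $m$ on $\cC$. The pullback of $\cO(1)|_\cC$ by $[m]$ is isomorphic to $\cO(d)|_\cC$, and every section of $\cO(k)|_\cC$ comes from a form of degree $k$. Hence there is a homogeneous polynomial map $F:\C^3\to\C^3$ of degree $d$ which has no zero on $\hC$ and induces $[m]$ on $\cC$ (see \cite{BD}). We call any such $F$ a \emph{lift} of $[m]$. If $F$ vanishes only at the origin, it defines an \emph{endomorphism} $f$, that is, an everywhere holomorphic self-map of $\PP^2$.

When $\Phi$ is real we choose a real flex as origin. A lift and its complex conjugate then agree on $\hC$ up to a constant of modulus one. After rescaling and averaging the two, we obtain a lift with real coefficients.

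The following standard fact allows us to ignore points of indeterminacy until the end of a construction.

\begin{lemma}\label{generic}
Let $F$ be a lift and let $1\le j\le d/3$. For all homogeneous maps $S$ of degree $d-3j$ outside a proper algebraic subset, the lift $F+\Phi^jS$ defines an endomorphism. In particular this holds for a dense set of real $S$.
\end{lemma}

Indeed, vanishing at a given point of $\PP^2\setminus\cC$ imposes three independent affine conditions on $S$, while the point depends on only two parameters.

\subsection{Trapped and Global Attractors}

We use the terminology of \cite{BDM}. The ambient space $X$ is either $\PP^2(\C)$ or, for a real map, $\PP^2(\R)$.

\begin{definition}
Let $A=f(A)\subset X$ be a compact set containing a dense orbit. The \emph{basin} of $A$ is the set of $x\in X$ with $\dist(f^n(x),A)\to0$. We call $A$ a \emph{trapped attractor} if it has a compact neighbourhood $N$ in $X$ with $f(N)\subset N$ and $\bigcap_n f^n(N)=A$, and a \emph{global attractor} if its basin has full measure in $X$.
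\end{definition}

The next two questions are among the open problems in \cite[Section 9]{BDM}. The second makes sense in either ambient space.

\begin{question}\label{q1}
Is there a smooth real elliptic curve which is a trapped attractor?
\end{question}

\begin{question}\label{q2}
Is there an invariant elliptic curve which is a global attractor?
\end{question}

The closest earlier result on Question \ref{q1} is the singular example of \cite{BDM}. On Question \ref{q2}, the rigorous results we know of give only positive measure. In \cite{BDM} this is proved for certain maps of degree four which also have an attracting fixed point. Taflin \cite{Taf} proved it for a complex invariant elliptic curve whenever the transverse Lyapunov exponent is negative, along lines suggested in \cite{AKYY}.

Our first theorem settles Question \ref{q1} and the real case of Question \ref{q2}. It applies, for instance, to the Fermat cubic.

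\begin{theorem}\label{real}
Let $\cC$ be a smooth real cubic whose real locus $\cC(\R)$ is connected. For every sufficiently large odd $m$ there is an endomorphism $f$ of $\PP^2(\C)$ of degree $m^2$, defined over $\R$ and equal to $[m]$ on $\cC$, such that $\cC(\R)$ is a trapped attractor in $\PP^2(\R)$ and the complement of its basin is a Cantor set of zero area.
\end{theorem}

We do not settle the complex case of Question \ref{q2}. We do show that there is no upper bound for the volume of the basin other than the trivial one, even in a fixed degree.

\begin{theorem}\label{complex}
Let $\cC$ be a smooth complex cubic and let $m$ be sufficiently large. For every $\varepsilon>0$ there is an endomorphism of $\PP^2(\C)$ of degree $m^2$, equal to $[m]$ on $\cC$, for which the basin of $\cC$ has volume greater than $1-\varepsilon$.
\end{theorem}

\section{Proof of the Main Results}

It is easy to find a smooth map of $\PP^2(\R)$ with the dynamics required by Theorem \ref{real}. The difficulty is that we may not approximate it by polynomials of arbitrarily high degree, since the action on $\cC$ forces the degree to be $m^2$. What saves us is a difference of scales. The model can be chosen to oscillate at scale $1/m$, whereas real polynomials of degree comparable to $m^2$ resolve the scale $1/m^2$. To use this we must also allow for the size of a lift, which is prescribed along $\hC$ and varies exponentially in $d$. We therefore begin by choosing a suitable weight.

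Constants denoted by $K$ or $K_j$ may change from line to line. Up to the end of Lemma \ref{negative} they are independent of $m$ and of all degrees.

A \emph{weight} is a real function $\psi$ with $\psi(\lambda x)=\psi(x)+\log|\lambda|$, in other words a Hermitian metric on $\cO(1)$. On $\hC$ there is a weight $G$ whose curvature is a translation invariant area form on $\cC$. It is real analytic and unique up to an additive constant. By uniqueness $G\circ F-dG$ is constant for any lift $F$. We always multiply $F$ by a positive number so that
\begin{equation}\label{norm}
G\circ F=dG\qquad\mbox{on }\hC .
\end{equation}
In particular $|F|e^{-dG}\le K$ on $\hC$.

The weight $G$ extends to a smooth weight $\psi$ on $\C^3\setminus\{0\}$ with positive curvature on $\PP^2$. To see this, take any smooth extension and add $A|\Phi|^2/|x|^6$, with $A$ so large that the curvature is positive near $\cC$. Then take the regularized maximum with $\frac12\log|x|+\frac16\log|\Phi|+A'$, with $A'$ large. For real $\Phi$ all these weights can be taken invariant under complex conjugation. For a form or homogeneous map $S$ of degree $k$ we put
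\[ \|S\|=\sup |S|e^{-k\psi}. \]

We need three classical results.

\begin{enumerate}
\item[(E)] \emph{Extension} \cite{OT,Man}. For large $k$, every section $s$ of $\cO(k)|_\cC$ extends to a form $S$ with
$\int_{\PP^2}|S|^2e^{-2k\psi}\le K\int_\cC|s|^2e^{-2kG}$.
By the submean inequality on balls of radius $k^{-1/2}$, this gives $\|S\|\le Kk\sup|s|e^{-kG}$.

\item[(B)] \emph{Bergman kernel estimate} \cite{Bou,Tian}. Let $\psi'$ be a fixed smooth weight with positive curvature on $\PP^2$, and let $\{s_i\}$ be an orthonormal basis of the forms of degree $k$ for the squared norm $\int_{\PP^2}|s|^2e^{-2k\psi'}$. For large $k$,
\[ k^2/K\le\sum_i|s_i|^2e^{-2k\psi'}\le Kk^2\qquad\mbox{everywhere.} \]

\item[(J)] \emph{Jackson's theorem} (e.g.\ \cite{BBL}). If $j\ge2$, $u$ is a $C^j$ function on the unit sphere of $\R^3$ and $n\ge1$, there is a polynomial $p$ of degree at most $n$ with $\|u-p\|_{C^1}\le K_jn^{1-j}\|u\|_{C^j}$ on the sphere.
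\end{enumerate}

Until the end of the proof of Theorem \ref{real}, $\cC$ is as in that theorem and $m$ is odd. Set
\[ \Sigma=\{x\in\R^3\setminus\{0\}:\psi(x)=0\},\qquad \Gamma=\Sigma\cap\hC . \]
Radial projection identifies $\Sigma$ with the unit sphere, and $\Sigma/\{\pm1\}=\PP^2(\R)$. Being a connected curve of odd degree, $\cC(\R)$ is one-sided, so $\Gamma$ is a single circle covering it twice. Write the group $\cC(\R)$ as $\R/\pi\Z$ and lift this coordinate to an angle $\theta\in\R/2\pi\Z$ on $\Gamma$.

By (\ref{norm}) a real lift maps $\Gamma$ to itself, by $\theta\mapsto m\theta$ or $\theta\mapsto m\theta+\pi$. Changing its sign if necessary, we get the former. Applying (E) and taking real parts of the coefficients, we obtain a real lift $F$ with
\begin{equation}\label{start}
F(\theta)=m\theta\quad\mbox{on }\Gamma,\qquad \|F\|\le Km^2 .
\end{equation}

The next lemma is the main step. It says that, at scale $1/m$, the invariance of $\cC$ places no restriction on the real dynamics away from $\Gamma$.

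\begin{lemma}\label{approx}
For each odd $m$ let $\varphi_m:\Sigma\to\Sigma$ be a smooth map which is odd and restricts to $\theta\mapsto m\theta$ on $\Gamma$. Suppose that $\|\varphi_m\|_{C^j}\le K_jm^j$ for all $j$. Then for large $m$ there is a real lift $F_m$ of $[m]$ which defines an endomorphism and satisfies
\[ \|F_m-\varphi_m\|_{C^1(\Sigma)}<m^{-2}. \]
\end{lemma}

\begin{proof}
We first check that every form $S$ of degree $k\ge1$ satisfies
\begin{equation}\label{deriv}
\|S\|_{C^j(\Sigma)}\le K_jk^{j/2}\|S\| .
\end{equation}
In a real affine chart with coordinate $\xi$, the restriction of $S$ to $\Sigma$ is, up to sign, $S(1,\xi)e^{-k\psi(1,\xi)}$. Fix a real point $\xi_0$ in a bounded part of the chart. Since $\psi$ is invariant under conjugation, there is an affine function $\ell$ with real coefficients such that $\psi(1,\xi)=\operatorname{Re}\ell(\xi)+O(|\xi-\xi_0|^2)$ for complex $\xi$. The holomorphic function $Se^{-k\ell}$ is thus bounded by $K\|S\|$ on the complex ball of radius $k^{-1/2}$ about $\xi_0$, and its derivatives of order $j$ at $\xi_0$ are at most $K_jk^{j/2}\|S\|$. On real points $\ell-\psi$ vanishes to second order at $\xi_0$, so the derivatives of order $j$ of $e^{k(\ell-\psi)}$ there are at most $K_jk^{j/2}$. Multiplying the two functions gives (\ref{deriv}).

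Next we spend part of the degree on compensating for the weight. Fix $\alpha\in(0,1)$ so small that
\[ \psi'=\frac{\psi-\alpha\log|x|}{1-\alpha} \]
has positive curvature. As $d$ is odd we can write $d-3=2k+2l$ with $2k=(1-\alpha)d+O(1)$ and $2l=\alpha d+O(1)$. The inner product in (B) is real on real forms, so we can choose the basis $\{s_i\}$ to be real. Put
\[ R=k^{-2}\sum_is_i^2,\qquad W=R\cdot(x_0^2+x_1^2+x_2^2)^l . \]
The function $2k\psi'+2l\log|x|-(d-3)\psi$ is a bounded multiple of $\psi-\log|x|$, and so is bounded independently of $m$. Hence (B) gives $\|W\|\le K$. At real points $s_i^2=|s_i|^2$, so (B) also gives $W\ge1/K$ on $\Sigma$. By (\ref{deriv}),
\begin{equation}\label{W}
\|W\|_{C^j(\Sigma)}+\|1/W\|_{C^j(\Sigma)}\le K_jm^j .
\end{equation}

Let $F$ be as in (\ref{start}). The map $\varphi_m-F$ vanishes on $\Gamma$, where $\Phi|_\Sigma$ has a simple zero. Therefore
\[ u=\frac{\varphi_m-F}{\Phi W}:\Sigma\to\R^3 \]
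is smooth, and it is even. Division by $\Phi$ costs one derivative, so (\ref{start}), (\ref{deriv}) and (\ref{W}) give $\|u\|_{C^j}\le K_jm^{j+3}$.

Apply (J) with $n=2l$ to the components of $u$. Take the even part of the approximating polynomials and make it homogeneous using powers of $x_0^2+x_1^2+x_2^2$. This yields a real homogeneous map $p$ of degree $2l$ with
\[ \bigl\|\,p/|x|^{2l}-u\,\bigr\|_{C^1(\Sigma)}\le K_jm^{2(1-j)}m^{j+3}=K_jm^{5-j}. \]
Now $F_m=F+\Phi Rp$ is a real lift, and on $\Sigma$ we have
\[ F_m-\varphi_m=\Phi W\,\bigl(p/|x|^{2l}-u\bigr). \]
The $C^1$ norm of the right side is at most $K_jm^{6-j}$. With $j=9$ this is less than $m^{-2}$ for large $m$. By Lemma \ref{generic}, an arbitrarily small further change makes $F_m$ define an endomorphism.
\end{proof}

\noindent{\bf Proof of Theorem \ref{real}\quad}
A tubular neighbourhood of $\cC(\R)$ is a M\"obius band whose complement is a disc. We can therefore identify $\Sigma$ diffeomorphically with the Riemann sphere, with coordinate $z=re^{i\theta}$, so that $x\mapsto-x$ becomes $z\mapsto-1/\bar z$ and $\Gamma$ becomes the unit circle with its given angle. This identification does not depend on $m$.

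\medskip\noindent{\bf The model.\quad}
Choose a smooth function $\rho$ with $\rho(r)=0$ for $r\le\frac14$, $\rho(r)=1$ for $r\ge\frac12$, and $\rho'>0$ in between. Let $L\ge2$ be a constant to be fixed below. Choose a smooth nondecreasing function $\beta$ with $\beta(s)=Ls$ for $s\le\frac{3}{4L}$ and $\beta(s)=1$ for $s\ge\frac2L$. On the closed unit disc define
\[ v(z)=\rho(r)e^{im\theta}+1-\rho(r),\qquad \varphi_m(z)=\beta(|v(z)|)\,\frac{v(z)}{|v(z)|}, \]
with $\varphi_m=0$ where $v=0$. This is a smooth self-map of the disc, and $\varphi_m(z)=e^{im\theta}$ for $r\ge\frac12$. Extend it to $\Sigma$ as an odd map. Since $m$ is odd,
\begin{equation}\label{flat}
\varphi_m(z)=e^{im\theta}\qquad\mbox{on }N=\{\tfrac12\le|z|\le2\}.
\end{equation}
So the extension is smooth, and for fixed $L$ it satisfies the hypotheses of Lemma \ref{approx}.

Put $D=\{|z|\le\frac12\}$ and $D'=\{|z|<\frac34\}$. A point of the unit disc is mapped into $D'$ exactly when $|v|<\frac3{4L}$, and there $\varphi_m=Lv$. The function $(r,\omega)\mapsto\rho(r)e^{i\omega}+1-\rho(r)$ on $[0,1]\times\R/2\pi\Z$ has just one zero, at $\rho(r)=\frac12$, $\omega=\pi$, and its differential there is invertible. Let $w\mapsto(r(w),\omega(w))$ be its local inverse near $w=0$. For large $L$, the preimage of $D'$ in the unit disc is then the disjoint union of the images of the $m$ inverse branches
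\[ \chi_j(w)=r(w/L)\exp\Bigl(i\,\frac{\omega(w/L)+2\pi j}{m}\Bigr),\qquad w\in D',\quad 0\le j<m . \]
Their images lie in $\{\frac14<|z|<\frac12\}$. Their derivatives have norm $O(1/L)$ and determinant $O(1/(L^2m))$. We fix $L$, independently of $m$, so large that
\begin{equation}\label{branches}
\|D\chi_j\|\le\frac14,\qquad|\det D\chi_j|\le\frac1{4m}.
\end{equation}

\medskip\noindent{\bf Trapping.\quad}
Let $F_m$ be given by Lemma \ref{approx}, let $f$ be the endomorphism it defines, and let $g:\Sigma\to\Sigma$ be $F_m$ followed by radial projection. Then $g$ covers $f|_{\PP^2(\R)}$, it preserves $\Gamma$, and its $C^1$ distance from $\varphi_m$ is $O(1/m)$.

On $N$ the function $|g|-1$ vanishes along $\Gamma$ and, by (\ref{flat}), has gradient $O(1/m)$. For large $m$ it follows that
\[ \bigl||g(z)|-1\bigr|\le\tfrac14\bigl||z|-1\bigr|,\qquad z\in N . \]
Thus $g$ maps $N$ into its interior, all orbits in $N$ converge to $\Gamma$, and $\bigcap_ng^n(N)=\Gamma$. Multiplication by $m$ on a circle has dense orbits. So $\cC(\R)$ is a trapped attractor, with trapping neighbourhood $N/\{\pm1\}$.

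\medskip\noindent{\bf The complement of the basin.\quad}
The sets $D$ and $N$ together project onto $\PP^2(\R)$, and $g(D)\subset D\cup N$. Hence the complement of the basin is the one-to-one image of
\[ \Lambda=\{z:g^n(z)\in D\mbox{ for all }n\ge0\}. \]
Each $g\circ\chi_j$ is within $O(1/m)$ of the identity in $C^1(D')$. For large $m$ it is therefore injective and its image contains $D$. Moreover any $z\in D$ with $g(z)\in D$ has $\varphi_m(z)\in D'$. It follows that $D\cap g^{-1}(D)$ is the disjoint union of the images of the $m$ maps
\[ \tilde\chi_j=\chi_j\circ(g\circ\chi_j)^{-1}:D\to D . \]
By (\ref{branches}) these satisfy $\|D\tilde\chi_j\|\le\frac12$ and $|\det D\tilde\chi_j|\le\frac1{2m}$ for large $m$. So $\Lambda$ is the limit set of $m$ injective contractions of $D$ with disjoint images, and is a Cantor set. The $m^n$ pieces of generation $n$ have total area at most $2^{-n}$ times that of $D$, so $\Lambda$ has zero area. \hfill$\Box$

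\bigskip

We turn to the complex case, where $\cC$ is any smooth cubic and $m$ may have either parity. Let $h$ be a constant multiple of the function $|\Phi|e^{-3\psi}$ on $\PP^2$. It is Lipschitz and comparable to the distance to $\cC$, and we choose the constant so that $h\le\dist(\cdot,\cC)$.

For a lift $F$ we have $\Phi\circ F=\Phi H$, where $H$ is a form of degree $3(d-1)$. Near $\cC$ the corresponding map $f$ thus satisfies
\[ h\circ f=a\,h,\qquad a=|H|e^{3\psi-3\psi\circ F}. \]
The function $a$ is continuous, and on $\cC$ it equals $|H|e^{-3(d-1)G}$. The \emph{transverse exponent} of $f$ is $\int_\cC\log a$.

\begin{lemma}\label{negative}
For every large $m$ there is an endomorphism which restricts to $[m]$ on $\cC$ and has negative transverse exponent.
\end{lemma}

\begin{proof}
For a section $s$ of $\cO(k)|_\cC$, or a triple of sections, write $\langle s\rangle=|s|e^{-kG}$. Choose coordinates so that $\partial_0\Phi$ has six simple zeros $z_1,\dots,z_6$ on $\cC$. Differentiating $\Phi\circ F=\Phi H$ gives $H\,\partial_0\Phi=\nabla\Phi(F)\cdot\partial_0F$ on $\hC$. By (\ref{norm}), for every lift,
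\begin{equation}\label{abound}
a\,\langle\partial_0\Phi\rangle\le K\langle\partial_0F\rangle\qquad\mbox{on }\cC .
\end{equation}
Replacing $F$ by $F+\Phi S$ changes $\partial_0F$ on $\hC$ by $S\,\partial_0\Phi$. We can therefore make $\partial_0F|_{\hC}$ equal to any triple $V$ of sections of $\cO(d-1)|_\cC$ which has the same values as $\partial_0F$ at $z_1,\dots,z_6$. Over these points $\partial_0$ is tangent to $\hC$, so Cauchy's estimate on a disc of radius comparable to $1/d$ in $\hC$ gives $\langle\partial_0F\rangle(z_i)\le Kd$.

We choose $V$ to be very small on half of $\cC$. Let $\sigma$ be a linear form with $\max_\cC\langle\sigma\rangle=1$. Since $\langle\sigma\rangle^2$ is real analytic and nonconstant, there is $b>0$ such that $\{\langle\sigma\rangle>e^{-b}\}$ has area at most $\frac1{12}$. Put $n=d-6$. Translation by a point of order dividing $3n$ preserves $\cO(n)|_\cC$ with its metric, up to isometry, and such points are $K/n$-dense. Translating $\sigma^n$ so that a maximum of $\langle\sigma\rangle$ comes within $K/n$ of $z_i$, we obtain sections $\sigma_i$ of $\cO(n)|_\cC$ with
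\[ \langle\sigma_i\rangle\le1,\qquad\langle\sigma_i\rangle(z_i)\ge1/K, \]
and $\langle\sigma_i\rangle\le e^{-bn}$ outside a set of area at most $\frac1{12}$.

Fix quintic forms $\tau_i$ which vanish at $z_j$ for $j\ne i$ but not at $z_i$. Then $V=\sum_ic_i\tau_i\sigma_i$ has the required values for suitable vectors $c_i\in\C^3$ with $|c_i|\le Kd$. We have $\langle V\rangle\le Kd$ everywhere, and $\langle V\rangle\le Kde^{-bn}$ on a set of area at least $\frac12$. As $\log\langle\partial_0\Phi\rangle$ is integrable, (\ref{abound}) gives
\[ \int_\cC\log a\le K+\log d-\tfrac12b(d-6), \]
which is negative for large $m$. Finally we apply Lemma \ref{generic} with $j=2$, which does not change $a$ on $\cC$.
\end{proof}

From now on $m\ge3$ and an endomorphism $f$ as in Lemma \ref{negative} are fixed, and constants may depend on them. Fix also small concentric round discs $U\Subset U'$ in the flat torus $\cC$.

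Our plan is to modify $f$ so that nearly all of $\PP^2$ is sent very close to one point $\zeta\in U$, and then to choose $\zeta$ at random. The modified map itself depends on $\zeta$, so we need a version with parameters of the positive measure results of \cite{AKYY,Taf}. We prove it directly.

\begin{lemma}\label{capture}
There is $\eta>0$ with the following property. For every $\varepsilon>0$ there are $B\ge2$ and $\delta_*>0$ such that, whenever $0<\delta<\delta_*$ and
\begin{enumerate}
\item $g_\zeta(x)\in\PP^2$ is holomorphic in $(\zeta,x)\in U'\times\{h<B\delta\}$ and satisfies $\dist(g_\zeta(x),f(x))\le\eta h(x)$,
\item $\gamma:U'\to\PP^2$ is holomorphic and $\dist(\gamma(\zeta),\zeta)\le\delta$,
\end{enumerate}
the orbit $\gamma_n(\zeta)=g_\zeta^n(\gamma(\zeta))$ is defined for all $n$ and converges to $\cC$, for all $\zeta\in U$ outside a set of area less than $\varepsilon$.
\end{lemma}

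\begin{proof}
Let $\pi$ be a smooth retraction of a neighbourhood of $\cC$ onto $\cC$. For small $\eta_0>0$ the continuous function $\lambda=\log(a+\eta_0)$ on $\cC$ has integral $-2c<0$. Since $a$ is continuous and $h$ is Lipschitz, there are $r,\eta>0$ such that
\begin{equation}\label{height}
h(x')\le e^{\lambda(w)}h(x)
\end{equation}
whenever $w\in\cC$, $h(x)\le r$, $|\pi(x)-w|\le r$ and $\dist(x',f(x))\le\eta h(x)$. Here and below, differences of nearby points of $\cC$ are regarded as complex numbers.

We may assume $\varepsilon<1$. The map $[m]$ is ergodic for area. By Birkhoff's theorem we can choose $B\ge2$ so that the set
\[ E=\Bigl\{w\in\cC:\ \sum_{j<n}\lambda(m^jw)\le\log\tfrac B2-cn\ \mbox{ for all }n\ge0\Bigr\} \]
has complement of area less than $\varepsilon/2$. Put $\delta_n=\frac12B\delta e^{-cn}$. By decreasing $\delta_*$ we can make $\sum_n\delta_n$ as small as we wish.

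Where the orbit is defined, write
\[ z_n=\pi\circ\gamma_n,\qquad e_0(\zeta)=z_0(\zeta)-\zeta,\qquad e_n=z_n-mz_{n-1}\quad(n\ge1), \]
so that
\begin{equation}\label{sum}
z_n(\zeta)=m^n\zeta+\sum_{j\le n}m^{n-j}e_j(\zeta).
\end{equation}
Call $\zeta\in U$ \emph{$n$-good} if there is $w\in E$ such that $z_j(\zeta)$ is defined and $|z_j(\zeta)-m^jw|\le r/2$ for $0\le j<n$. Every point of $U$ is $0$-good.

Fix $s\le r/6$ smaller than the distance from $U$ to $\partial U'$. We take $s$ so small that every disc of radius $4s$ in $\cC$ lies well inside one of finitely many holomorphic charts $(z,y)$ of $\PP^2$ in which $\cC=\{y=0\}$ and $z|_\cC$ is the flat coordinate.

\medskip\noindent{\bf Claim.\quad}
If $\zeta$ is $n$-good, then $\gamma_n$ is defined and holomorphic on the disc $\Delta_n$ of radius $sm^{-n}$ about $\zeta$, and there
\[ h\circ\gamma_n\le\delta_n,\qquad|e_n|\le K\delta_n,\qquad|z_n-z_n(\zeta)|\le3s . \]
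On the concentric disc of half the radius, $\|De_n\|\le K\delta_nm^n$. The constant $K$ is independent of $n$, $\zeta$ and $\delta$.

\medskip
We argue by induction. For $n=0$ the first three estimates follow from hypothesis 2. Let $n\ge1$ and assume the claim for all $j<n$. On $\Delta_n$ we have $|z_j-m^jw|\le r$ for $j<n$, so (\ref{height}) and the definition of $E$ give $h\circ\gamma_n\le\delta_n$. The smooth function $\pi\circ f-m\pi$ vanishes on $\cC$, so hypothesis 1 gives $|e_n|\le Kh\circ\gamma_{n-1}\le K\delta_n$.

The disc $\Delta_n$ lies in the half-size discs of all earlier stages. By (\ref{sum}) we therefore have on $\Delta_n$
\[ \|Dz_{n-1}\|\le m^{n-1}\Bigl(1+K\sum_j\delta_j\Bigr)\le2m^{n-1}, \]
and hence $|z_n-z_n(\zeta)|\le2s+2K\delta_n\le3s$.

It remains to bound $De_n$. By what we have shown, each of $\gamma_{n-1}(\Delta_n)$ and $\gamma_n(\Delta_n)$ lies in one of our charts. If we replace $\pi$ by the coordinate $z$ of these charts, $e_n$ becomes a holomorphic function bounded by $K\delta_n$, and Cauchy's estimate applies to it.

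To account for the replacement, note that $\pi-z$ is smooth and vanishes on $\{y=0\}$. Its derivative is thus $O(|y|)$ in the $z$ directions and $O(1)$ in the $y$ directions. For $i=n-1,n$, Cauchy's estimate on the half-size disc gives $|(z\circ\gamma_i)'|\le Km^n$ and $|(y\circ\gamma_i)'|\le K\delta_nm^n$. So $(\pi-z)\circ\gamma_i$ has derivative at most $K\delta_nm^n$ there. The same argument works for $n=0$, with $\zeta$ in place of $mz_{n-1}$. These constants depend only on the fixed data and not on the constants from earlier stages, which proves the claim.

\medskip
On the set of $n$-good points, $e_n$ is bounded by $K\delta_n$ and is Lipschitz with constant $K\delta_nm^n$. For two points less than $\frac12sm^{-n}$ apart this follows from the bound on the derivative, and otherwise from the bound on $e_n$ itself. Extend its real and imaginary parts to obtain a function $\tilde e_n$ on $U$ with the same bounds, up to a factor $2$. Define
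\[ w(\zeta)=\zeta+\sum_{n\ge0}m^{-n}\tilde e_n(\zeta). \]
The series is bounded by $K\sum\delta_n$ and has Lipschitz constant at most $K\sum\delta_n$. For small $\delta_*$ the map $w$ is thus bi-Lipschitz with constant close to $1$, and $w^{-1}(\cC\setminus E)$ has area less than $\varepsilon$.

Suppose that $w(\zeta)\in E$ and that $\zeta$ is $n$-good. Then $\tilde e_j(\zeta)=e_j(\zeta)$ for $j\le n$, and (\ref{sum}) gives
\[ |z_j(\zeta)-m^jw(\zeta)|\le K\sum_{i>j}m^{j-i}\delta_i\le r/2,\qquad j\le n . \]
So $\zeta$ is $(n+1)$-good. Hence $\zeta$ is $n$-good for every $n$, and the claim gives $h(\gamma_n(\zeta))\le\delta_n\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{complex}\quad}
Let $F$ be the lift defining $f$, and let $q$ be a holomorphic section of $\hC\to\cC$ over a neighbourhood of $\overline{U'}$. For $t>0$ and $\zeta\in U'$, let $f_{t,\zeta}$ be the rational map given by the lift
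\[ F_{t,\zeta}(x)=F(x)+t\,\Phi(x)^3x_0^{\,d-9}\,q(\zeta). \]

On the unit sphere of $\C^3$, $|F|$ is bounded away from zero. Hence, wherever $th(x)^3$ is small, $f_{t,\zeta}(x)$ is holomorphic in $(\zeta,x)$ and
\begin{equation}\label{near}
\dist(f_{t,\zeta}(x),f(x))\le Kth(x)^3 .
\end{equation}
Now fix a point $p\in\PP^2$ at which $\Phi$ and $x_0$ do not vanish. For large $t$ the map $\gamma(\zeta)=f_{t,\zeta}(p)$ is holomorphic and satisfies $\dist(\gamma(\zeta),\zeta)\le\delta$, where $\delta=K_p/t$ and $K_p$ depends only on $p$.

Given $\varepsilon>0$, take $B$ and $\delta_*$ from Lemma \ref{capture}. On $\{h<B\delta\}$ we have $Kth^2\le KB^2K_p^2/t$. By (\ref{near}), all hypotheses of that lemma hold for $g_\zeta=f_{t,\zeta}$ once $t$ is large. As $\varepsilon$ is arbitrary, the area of
\[ \{\zeta\in U: p\mbox{ is not in the basin of $\cC$ for }f_{t,\zeta}\} \]
tends to $0$ as $t\to\infty$. Here a point whose orbit meets a point of indeterminacy is counted as lying outside the basin.

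This holds for almost every $p$. Let $V(t,\zeta)$ be the volume of the complement of the basin of $\cC$ for $f_{t,\zeta}$. Fubini's theorem and dominated convergence give
\[ \int_UV(t,\zeta)\to0\qquad\mbox{as }t\to\infty . \]

Finally, for each $\zeta$ the resultant of the components of $F_{t,\zeta}$ is a polynomial in $t$ which is not zero at $t=0$. So for almost every $t$, the map $f_{t,\zeta}$ is an endomorphism for almost every $\zeta$. Choosing such a $t$ large enough, we find an endomorphism $f_{t,\zeta}$ with $V(t,\zeta)$ as small as we please. It has degree $m^2$ and restricts to $[m]$ on $\cC$. \hfill$\Box$

\bigskip

We end with three comments. First, the proof of Theorem \ref{real} uses only the invariance of $\cC$ and $C^1$ closeness to the model. Its conclusion therefore holds for a nonempty open set of real lifts of $[m]$. We have not estimated the smallest $m$ for which it holds.

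Second, some exceptional set is unavoidable. Suppose that a M\"obius band about $\cC(\R)$ is mapped into its own interior and that every real point is attracted to $\cC(\R)$. By compactness some iterate $f^n$ maps all of $\PP^2(\R)$ into the band. The loop $\cC(\R)$ has order two in $\pi_1(\PP^2(\R))$, but it would be sent to $m^n$ times a generator of the infinite cyclic fundamental group of the band, which is impossible.

Third, the maps $f_{t,\zeta}$ degenerate as $t\to\infty$, so we cannot pass to a limit in Theorem \ref{complex}. Our argument also says nothing about the small remaining set, which might contain the basin of an attracting cycle. Excluding such cycles appears to be the main obstacle in the complex case of Question \ref{q2}.

\end{document}
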